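\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homb}{\operatorname{Hom}^{\bullet}}
\newcommand{\RHom}{\mathbf{R}\underline{\Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}_{\mathrm{gr}}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sg}}_{\mathrm{gr}}}
\newcommand{\Dtors}{\mathrm{D}^{\mathrm{tors}}_{\mathrm{gr}}}
\newcommand{\Dqgr}{\mathrm{D}_{\mathrm{qgr}}}
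\newcommand{\Perf}{\mathrm{Perf}_{\mathrm{gr}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ce}{\coloneqq}

\begin{document}
\title{Orlov's Theorem for dg-algebras via exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Sridhar extended to Gorenstein dg-algebras Orlov's comparison of the graded singularity category with the derived category of a noncommutative projective scheme. We give a short proof of their theorem, by applying one proposition on exceptional sequences to the twists of the algebra and to the twists of the ground field. The proof also removes their hypothesis on the degree zero part of the algebra.
\end{abstract}

\thanks{{\em Mathematics Subject Classification} 2020: 14F08, 16E45.}

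\maketitle

\section{Introduction}

Fix a field $\kk$, and write $K$ for the Koszul complex on homogeneous polynomials $f_1, \dots, f_c \in \kk[x_0, \dots, x_n]$ of positive degree. The bounded derived category of graded dg-$K$-modules has two natural quotients: the singularity category $\Dsg(K)$, in which the perfect modules vanish, and the category $\Dqgr(K)$, in which the modules with finite dimensional cohomology vanish. For a regular sequence, $\Dqgr(K)$ is the bounded derived category of a projective complete intersection, and the following statement is Orlov's form of the Landau-Ginzburg/Calabi-Yau correspondence. For an arbitrary sequence, it is due to Brown-Sridhar.

\begin{thm}[\cite{Orlov, BS}]
\label{thm:cy}
If $\sum_j \deg(f_j) = n+1$, then $\Dsg(K) \simeq \Dqgr(K)$.
\end{thm}

Theorem~\ref{thm:cy} is a case of a general result on Gorenstein dg-algebras $A$ \cite[Theorem 1.3]{BS}, which extends Orlov's Theorem for graded algebras \cite[Theorem 2.5]{Orlov}. Much of the proof in \cite{BS} concerns the derived global sections functor. This functor is constructed by Brown representability, and the finiteness of its truncations is deduced from Artin-Zhang's theory~\cite{AZ} and from balanced dualizing complexes over the ring $A^0$. For this reason, $A^0$ is assumed there to be commutative or Gorenstein. A later version \cite[Theorem 5.6]{BSserre} assumes instead that $A$ has a balanced dualizing dg-module; see \cite{BSS} for when this holds. For rings, Burke-Stevenson~\cite{BurkeStevenson} gave a detailed account of Orlov's argument, and Iyama-Yang~\cite[Section 2.2]{IY} obtained Orlov's embeddings using duality in place of global sections.

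How much of this machinery does the theorem for dg-algebras need? We show that it needs only Nakayama's Lemma, the duality in the definition of a Gorenstein dg-algebra, and mutation through an exceptional object. No condition on $A^0$ is required. In the following statement, $q \colon \Db(A) \to \Dsg(A)$ and $\pi \colon \Db(A) \to \Dqgr(A)$ are the two quotient functors.

\begin{thm}[cf.\ \cite{BS} Theorem 1.3]
\label{main}
Let $A$ be a dg-algebra as in Setup~\ref{setup} that is Gorenstein of parameter $a$ (Definition~\ref{def:gorenstein}), and let $i \in \Z$.
\begin{enumerate}
\item Suppose $a > 0$. Every $\pi A(j)$ is exceptional, and there is a semiorthogonal decomposition
$$
\Dqgr(A) = \langle \pi A(-i-a+1), \dots, \pi A(-i), \Phi_i \Dsg(A) \rangle,
$$
where $\Phi_i \colon \Dsg(A) \to \Dqgr(A)$ is a fully faithful triangulated functor.
\item Suppose $a < 0$. Every $q\kk(j)$ is exceptional, and there is a semiorthogonal decomposition
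$$
\Dsg(A) = \langle q\kk(-i), \dots, q\kk(-i+a+1), \Psi_i \Dqgr(A) \rangle,
$$
where $\Psi_i \colon \Dqgr(A) \to \Dsg(A)$ is a fully faithful triangulated functor.
\item Suppose $a = 0$. The triangulated categories $\Dsg(A)$ and $\Dqgr(A)$ are equivalent.
\end{enumerate}
\end{thm}

The decompositions are semiorthogonal in the strong sense of \cite{Orlov, BS}, which includes admissibility on both sides, and the functors agree with those of \cite{BS} (Remark~\ref{rem:functors}). The exceptionality assertion is printed in \cite{BS} without reference to the sign of $a$, but it has to be read as above (Remark~\ref{rem:exceptional}). Since there is no hypothesis on $A^0$ to check, we get at once:

\begin{cor}[\cite{BS} Corollary 1.4]
\label{cor:finite}
If, in addition, $\dim_\kk H(A) < \infty$, then $a \le 0$, and the objects $q\kk(-i), \dots, q\kk(-i+a+1)$ form a full exceptional collection in $\Dsg(A)$.
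\end{cor}

Here is the method. To an exceptional sequence $E = (E_j)_{j \in \Z}$ satisfying a finiteness condition, we attach subcategories $\cW_E[s,t]$, called windows. The window $\cW_E[s,s-1]$ of an empty interval is a copy of the quotient by all the $E_j$, and widening the interval adds one exceptional object at a time (Proposition~\ref{prop:window}). For the sequences $P_j = A(j)$ and $S_j = \kk(-j)$ in $\Db(A)$, the quotients are $\Dsg(A)$ and $\Dqgr(A)$, and the Gorenstein condition gives
$$
\cW_S[s,t] = \cW_P[-t-a,-s].
$$
The lengths of these two intervals differ by $a$, and Theorem~\ref{main} follows.

Several of the ingredients are known. The idea of realizing both quotients inside $\Db(A)$ and comparing them by duality is Orlov's. The description of these two subcategories by vanishing conditions on a module and its dual is given, for rings, in \cite[Corollaries 2.4 and 2.6]{IY}; this is the closest earlier argument that we know. Mutation is used as in Bondal~\cite{Bondal}, and the word ``window'' is borrowed from \cite{HHP, Segal}. Our contribution is to treat free modules and simple modules by the same argument. In \cite{Orlov, BurkeStevenson, IY, BS}, one first decomposes the derived category in four ways: by truncating modules, by cutting a suitably finite resolution according to the degrees of its generators, and twice more by duality or global sections. Identifying the exceptional complements is then a further step. Here a single induction (Lemma~\ref{lem:mutation}) replaces all four constructions, and it also yields the complements and their admissibility.

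The paper is organized as follows. Section~\ref{sec:dga} contains the definitions and two elementary lemmas on dg-modules. Section~\ref{sec:windows} treats windows in an arbitrary triangulated category, and Section~\ref{sec:proof} deduces Theorem~\ref{main}. We use no result of the papers on Orlov's Theorem cited above; we quote only the bar construction and two textbook facts on triangulated categories.

\begin{notation}
In a bigraded vector space $V = \bigoplus V_j^p$, the index $p$ is the cohomological degree and $j$ is the internal degree. Twists and shifts are given by $V(m)_j^p = V_{j+m}^p$ and $V[m]_j^p = V_j^{p+m}$. We write $V_j \ce \bigoplus_p V_j^p$ and $V_{<s} \ce \bigoplus_{j<s} V_j$, and similarly for other inequalities. Dimension always means total dimension over $\kk$. In a triangulated category, $\Homb(M,N) \ce \bigoplus_{p \in \Z} \Hom(M,N[p])$. Subcategories are full and closed under isomorphisms.
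\end{notation}

\section{Derived categories and duality over dg-algebras}
\label{sec:dga}

By a \emph{dg-algebra} we mean a bigraded $\kk$-algebra with a differential that satisfies the Leibniz rule, raises cohomological degree by one, and preserves internal degree. Dg-modules are bigraded in the same way. They are right modules, and left modules are regarded as modules over $A^{\op}$. Our standing hypotheses are those of \cite[Setup 2.8]{BS}:

\begin{setup}
\label{setup}
The dg-algebra $A$ satisfies $A_0 = A_0^0 = \kk$, and $A_j^p = 0$ whenever $j < 0$ or $p > 0$. The ring $H^0(A)$ is Noetherian, and $H(A)$ is a finitely generated module over it.
\end{setup}

\subsection{Derived categories}
In this subsection, $B$ stands for either $A$ or $A^{\op}$. Let $\Db(B)$ be the subcategory of the derived category of dg-$B$-modules consisting of those $M$ for which $H(M)$ is finitely generated over $H(B)$. (Remark~\ref{rem:model} compares this with the model built from finitely generated dg-modules.) Let $\Perf(A) \subseteq \Db(A)$ be the thick subcategory generated by the twists $A(j)$, and let $\Dtors(A)$ consist of the objects with finite dimensional cohomology. We set
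$$
\Dsg(A) \ce \Db(A)/\Perf(A) \quad \text{and} \quad \Dqgr(A) \ce \Db(A)/\Dtors(A).
$$

The ring $H(A)$ is Noetherian, so each $H(A)_j = H(A)_{\ge j}/H(A)_{>j}$ is finitely generated over $H(A)/H(A)_{>0} = \kk$. Therefore
\begin{equation}
\label{eqn:finite}
\dim H(M)_{<s} < \infty \quad \text{for all } M \in \Db(B) \text{ and } s \in \Z.
\end{equation}
In particular, $H(M)_{<s} = 0$ for $s \ll 0$. Note also that $M_{\ge s}$ is a dg-submodule of $M$ with cohomology $H(M)_{\ge s}$.

\begin{lemma}
\label{lem:torsion}
If $M \in \Db(B)$ has cohomology only in internal degree $j$, then $M$ is isomorphic to a finite direct sum of shifts of $\kk(-j)$. The twists of $\kk$ generate $\Dtors(A)$ as a thick subcategory.
\end{lemma}

\begin{proof}
If $H(M)$ lies in internal degrees $s, \dots, t$, then $M \cong M_{\ge s}/M_{>t}$ in $\Db(B)$. This module has a finite filtration with quotients $M_s, \dots, M_t$, on which $B$ acts through $\kk$. The complex of vector spaces $M_j$ is quasi-isomorphic to $H(M)_j$, which is a finite direct sum of shifts of $\kk(-j)$.
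\end{proof}

The next statement is a form of Nakayama's Lemma.

\begin{lemma}
\label{lem:nakayama}
Let $M \in \Db(B)$ and $s \in \Z$.
\begin{enumerate}
\item If $H(M)_{<s} = 0$, then $\Homb(M,\kk(-j))$ is the graded $\kk$-dual of $H(M)_j$ for all $j \le s$.
\item We have $H(M)_{<s} = 0$ if and only if $\Homb(M,\kk(-j)) = 0$ for all $j < s$.
\item The space $\Homb(M,\kk(-j))$ is finite dimensional for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $H(M)_{<s} = 0$; for (3), we arrange this by taking $s \ll 0$. We may then replace $M$ by $M_{\ge s}$. By adjunction along $B \to \kk$, the space $\Homb(M,\kk(-j))$ is the graded dual of $H(M \otimes^{\mathbf{L}}_B \kk)_j$. Put $\m \ce B_{>0}$. The derived tensor product is computed by the bar construction
$$
C = \bigoplus_{r \ge 0} M \otimes_\kk \m[1]^{\otimes r}
$$
(see e.g.\ \cite[Section 19]{FHT}). The partial sums are subcomplexes of $C$, and their successive quotients are the tensor product complexes $M \otimes_\kk \m[1]^{\otimes r}$. The $r$-th of these lies in internal degrees at least $s+r$. Thus $C_j = M_j$ for $j \le s$, which gives (1). For arbitrary $j$, only finitely many $r$ contribute to $C_j$, and each contribution has finite dimensional cohomology by \eqref{eqn:finite} and the K\"unneth formula. This gives (3). Finally, if $H(M) \ne 0$, then (1) shows that the least $j$ with $H(M)_j \ne 0$ is also the least $j$ with $\Homb(M,\kk(-j)) \ne 0$. This gives (2).
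\end{proof}

\subsection{Gorenstein dg-algebras}
Write $M^\vee \ce \RHom_A(M,A)$ for a dg-$A$-module $M$, and $N^\vee \ce \RHom_{A^{\op}}(N,A)$ for a dg-$A^{\op}$-module $N$.

\begin{defn}[\cite{BS} Definition 2.18]
\label{def:gorenstein}
The dg-algebra $A$ is \emph{Gorenstein of parameter $a$} if:
\begin{enumerate}
\item the functors $(-)^\vee$ send $\Db(A)$ and $\Db(A^{\op})$ into one another;
\item the natural map $M \to M^{\vee\vee}$ is an isomorphism for every $M$ in either category;
\item $\kk^\vee \cong \kk(a)[n]$ for some $n \in \Z$, where $\kk^\vee = \RHom_A(\kk,A)$.
\end{enumerate}
\end{defn}

By Lemma~\ref{lem:torsion}, condition (3) depends only on the bigraded vector space $H(\kk^\vee)$, so we may read it as an isomorphism in $\Db(A^{\op})$. Conditions (1) and (2) make $(-)^\vee$ a contravariant equivalence. Hence, for $M \in \Db(A)$, we have
\begin{gather}
\Homb(A(j),M) \cong H(M)_{-j}, \qquad \Homb(M,A(j)) \cong H(M^\vee)_j, \label{eqn:free}\\
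\Homb(\kk(-j),M) \cong \Homb(M^\vee,\kk(a+j)[n]). \label{eqn:simple}
\end{gather}

\section{Windows for an exceptional sequence}
\label{sec:windows}

Let $\cD$ be a $\kk$-linear triangulated category and $\cC \subseteq \cD$ a triangulated subcategory. The right orthogonal $\cC^\perp$ consists of the objects that receive no nonzero morphism from $\cC$, and the left orthogonal ${}^\perp\cC$ is defined dually. We call $\cC$ \emph{admissible} if its inclusion has both adjoints. We will use the following standard facts; see \cite[Lemma 3.1]{Bondal} and \cite[Section 9.1]{Neeman}.
\begin{enumerate}
\item[(F1)] The subcategory $\cC$ is admissible if every $M \in \cD$ admits morphisms $M \to M'$ and $M'' \to M$, both with cone in $\cC$, such that $M' \in \cC^\perp$ and $M'' \in {}^\perp\cC$.
\item[(F2)] The map $\Hom_{\cD}(X,Y) \to \Hom_{\cD/\cC}(X,Y)$ is bijective if $X \in {}^\perp\cC$ or $Y \in \cC^\perp$.
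\end{enumerate}
As in \cite{Orlov, BS}, a \emph{semiorthogonal decomposition} $\cD = \langle \cC_1, \dots, \cC_m \rangle$ means that there is a chain $0 = \cB_0 \subseteq \cdots \subseteq \cB_m = \cD$ of admissible subcategories with $\cC_r = \cB_r \cap {}^\perp\cB_{r-1}$. An object $X$ is \emph{exceptional} if $\Homb(X,X)$ is one dimensional. Inside a decomposition, it stands for the thick subcategory it generates, which consists of the finite direct sums of its shifts.

\begin{defn}
\label{def:sequence}
A \emph{locally finite exceptional sequence} in $\cD$ is a family $E = (E_j)_{j \in \Z}$ such that:
\begin{enumerate}
\item[(E1)] each $E_j$ is exceptional, and $\Homb(E_j,E_\ell) = 0$ for $j > \ell$;
\item[(E2)] for each $M \in \cD$, the spaces $\Homb(E_j,M)$ and $\Homb(M,E_j)$ are finite dimensional, the first vanishes for $j \gg 0$, and the second vanishes for $j \ll 0$.
\end{enumerate}
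Its \emph{windows} are the thick subcategories, defined for all $s,t \in \Z$, given by
$$
\cW_E[s,t] \ce \{ M \in \cD : \Homb(M,E_j) = 0 \text{ for } j < s, \text{ and } \Homb(E_j,M) = 0 \text{ for } j > t \}.
$$
\end{defn}

Fix such a sequence. For $J \subseteq \Z$, let $\cE_J$ be the thick subcategory generated by the $E_j$ with $j \in J$. With the evident abbreviations, $\cW_E[s,t] = {}^\perp\cE_{<s} \cap \cE_{>t}^\perp$.

\begin{lemma}[cf.\ \cite{Bondal} Theorem 3.2]
\label{lem:mutation}
Let $M \in \cD$ and $J \subseteq \Z$.
\begin{enumerate}
\item If $J$ is bounded below, there is a morphism $M \to M'$ with cone in $\cE_J$ and $M' \in \cE_J^\perp$.
\item If $J$ is bounded above, there is a morphism $M'' \to M$ with cone in $\cE_J$ and $M'' \in {}^\perp\cE_J$.
\end{enumerate}
In particular, $\cE_J$ is admissible when $J$ is finite.
\end{lemma}

\begin{proof}
If $M \notin \cE_J^\perp$, then (E2) provides a largest $j \in J$ with $\Homb(E_j,M) \ne 0$. Let $N$ be the cone of the evaluation map
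$$
\bigoplus_{p \in \Z} \Hom(E_j[p],M) \otimes_\kk E_j[p] \longrightarrow M,
$$
whose source is a finite sum by (E2). By (E1), the functor $\Homb(E_j,-)$ turns this map into an isomorphism, and $\Homb(E_\ell,-)$ kills its source and target for all $\ell \in J$ with $\ell > j$. So $\Homb(E_\ell,N) = 0$ for all $\ell \in J$ with $\ell \ge j$. Now repeat with $N$ in place of $M$. If $J$ is bounded below, we reach an object $M' \in \cE_J^\perp$ in finitely many steps, and the composite $M \to M'$ has cone in $\cE_J$ by the octahedral axiom. This proves (1). Part (2) is (1) for the sequence $(E_{-j})_{j \in \Z}$ in $\cD^{\op}$, and the last assertion follows from (F1).
\end{proof}

Given the lemma, part (1) of the next result is an instance of \cite[Corollary 1.3]{IY}. We include a direct proof.

\begin{prop}
\label{prop:window}
Let $s \in \Z$.
\begin{enumerate}
\item The quotient functor restricts to an equivalence $\cW_E[s,s-1] \xrightarrow{\simeq} \cD/\cE_\Z$.
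\item For $t \ge s$, there is a semiorthogonal decomposition
$\cW_E[s,t] = \langle E_s, \dots, E_t, \cW_E[t+1,t] \rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By (E1), we have $\cE_{<s} \subseteq \cE_{\ge s}^\perp$. Given $M \in \cD$, use Lemma~\ref{lem:mutation} to choose $M \to M'$ with cone in $\cE_{\ge s}$ and $M' \in \cE_{\ge s}^\perp$, and then $M'' \to M'$ with cone in $\cE_{<s}$ and $M'' \in {}^\perp\cE_{<s}$. Both $M'$ and the second cone lie in $\cE_{\ge s}^\perp$, so $M''$ does too. Thus $M''$ lies in $\cW_E[s,s-1]$ and is isomorphic to $M$ in $\cD/\cE_\Z$. This proves essential surjectivity.

For full faithfulness, let $X \in {}^\perp\cE_{<s}$ and $Y \in \cE_{\ge s}^\perp$. We form $\cD/\cE_\Z$ in two steps: first pass to $\cD' \ce \cD/\cE_{\ge s}$, and then divide by the thick subcategory of $\cD'$ generated by the $E_j$ with $j < s$. The objects $Y$ and $E_j$, for $j < s$, lie in $\cE_{\ge s}^\perp$, so (F2) gives
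$$
\Hom_{\cD'}(X,Y) = \Hom_{\cD}(X,Y) \quad \text{and} \quad \Homb_{\cD'}(X,E_j) = \Homb_{\cD}(X,E_j) = 0 \text{ for } j < s.
$$
By the vanishing on the right and (F2) again, the second step also leaves $\Hom(X,Y)$ unchanged.

(2) By (E1), we have a chain $\cE_{[s,s]} \subseteq \cdots \subseteq \cE_{[s,t]} \subseteq \cW_E[s,t]$. Each $\cE_{[s,r]}$ is admissible in $\cD$ by Lemma~\ref{lem:mutation}, and hence also in $\cW_E[s,t]$. By definition, the left orthogonal of $\cE_{[s,t]}$ in $\cW_E[s,t]$ is $\cW_E[t+1,t]$. It remains to see that $\cE_{[s,r]} \cap {}^\perp\cE_{[s,r-1]} = \cE_{\{r\}}$ for $s \le r \le t$. The left side contains the right by (E1). Given $M$ in the left side, choose $M'' \to M$ with cone in $\cE_{\{r\}}$ and $M'' \in {}^\perp\cE_{\{r\}}$. Then $M'' \in \cE_{[s,r]} \cap {}^\perp\cE_{[s,r]} = 0$, and so $M \in \cE_{\{r\}}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
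\label{sec:proof}

Let $A$ be as in Theorem~\ref{main}. We apply Proposition~\ref{prop:window} to the two sequences
$$
P_j \ce A(j) \quad \text{and} \quad S_j \ce \kk(-j)
$$
in $\cD = \Db(A)$. The first generates $\Perf(A)$, and the second generates $\Dtors(A)$ by Lemma~\ref{lem:torsion}. All that is left is to check the hypotheses and to compare the windows.

\begin{lemma}
\label{lem:compare}
Both $P$ and $S$ are locally finite exceptional sequences, and, for all $s,t \in \Z$,
$$
\cW_S[s,t] = \{ M \in \Db(A) : H(M)_{<s} = 0 \text{ and } H(M^\vee)_{<-t-a} = 0 \} = \cW_P[-t-a,-s].
$$
\end{lemma}

\begin{proof}
For $P$, condition (E1) holds because $\Homb(A(j),A(\ell)) = H(A)_{\ell-j}$, while $A_0 = \kk$ and $A_{<0} = 0$. Condition (E2) follows from \eqref{eqn:free}, together with \eqref{eqn:finite} for $M$ and $M^\vee$. The second equality is also read off from \eqref{eqn:free}.

For $S$, condition (E1) is Lemma~\ref{lem:nakayama}(1) with $M = \kk(-s)$. By \eqref{eqn:simple} and Lemma~\ref{lem:nakayama}, applied to $M$ and to $M^\vee$, the spaces $\Homb(M,S_j)$ and $\Homb(S_j,M)$ are finite dimensional, and
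\begin{align*}
\Homb(M,S_j) = 0 \text{ for all } j < s &\iff H(M)_{<s} = 0, \\
\Homb(S_j,M) = 0 \text{ for all } j > t &\iff H(M^\vee)_{<-t-a} = 0.
\end{align*}
This proves the first equality. By \eqref{eqn:finite}, the conditions on the right hold for $s \ll 0$ and $t \gg 0$, which completes the proof of (E2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{lem:compare} and Proposition~\ref{prop:window}(1) give, for every $i \in \Z$, equivalences
\begin{align}
\pi &\colon \cW_S[i,i-1] = \cW_P[-i-a+1,-i] \xrightarrow{\ \simeq\ } \Dqgr(A), \label{eqn:qgr} \\
q &\colon \cW_P[-i+1,-i] = \cW_S[i,i-a-1] \xrightarrow{\ \simeq\ } \Dsg(A). \label{eqn:sg}
\end{align}
If $a = 0$, the two sources are equal, which proves (3).

If $a > 0$, Proposition~\ref{prop:window}(2) for $P$ decomposes the source of \eqref{eqn:qgr} as
$$
\langle A(-i-a+1), \dots, A(-i), \cW_P[-i+1,-i] \rangle.
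$$
The last component is the source of \eqref{eqn:sg}. Applying $\pi$ gives the decomposition in (1), with $\Phi_i$ the inverse of \eqref{eqn:sg} followed by $\pi$.

If $a < 0$, Proposition~\ref{prop:window}(2) for $S$ decomposes the source of \eqref{eqn:sg} as
$$
\langle \kk(-i), \dots, \kk(-i+a+1), \cW_S[i-a,i-a-1] \rangle.
$$
The last component is the source of \eqref{eqn:qgr} for the index $i-a$. Applying $q$ gives the decomposition in (2), with $\Psi_i$ the inverse of that equivalence followed by $q$.

Finally, the exceptional object $A(-i)$ lies in the source of \eqref{eqn:qgr} when $a > 0$, and the exceptional object $\kk(-i)$ lies in the source of \eqref{eqn:sg} when $a < 0$. Their images are therefore exceptional, and $i$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Here $\Dqgr(A) = 0$. This category has no exceptional object, so $a \le 0$ by Theorem~\ref{main}(1). Now apply parts (2) and (3).
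\end{proof}

We close with three remarks relating our statement to the one in \cite{BS}.

\begin{remark}
\label{rem:exceptional}
The sign conditions cannot be dropped from the exceptionality assertions. Let $x$ have internal degree $1$ and cohomological degree $0$. For $A = \kk[x]$, we have $a = 1$ and $q\kk = 0$. For $A = \kk[x]/(x^2)$, we have $a = -1$ and $\pi A = 0$. For $A = \kk$, we have $a = 0$, and both objects vanish. The proof in \cite{BS} likewise establishes the exceptionality of $\pi A(j)$ when $a > 0$ and of $q\kk(j)$ when $a < 0$.
\end{remark}

\begin{remark}
\label{rem:functors}
Let $\Db(A)_{\ge i}$ consist of the objects with $H(M)_{<i} = 0$. Inside this category, the source of \eqref{eqn:qgr} is the right orthogonal of the $\kk(-j)$ with $j \ge i$, and the source of \eqref{eqn:sg} is the left orthogonal of the $A(-j)$ with $j \ge i$. These are the categories $\mathcal{D}_i$ and $\mathcal{T}_i$ of \cite[Lemma 4.2]{BS}, so $\Phi_i$ and $\Psi_i$ are the functors constructed there. Moreover, the proof of Proposition~\ref{prop:window}(1) shows that $\Hom(X,Y) \cong \Hom(\pi X,\pi Y)$ for all $X \in \Db(A)_{\ge i}$ and $Y \in \cW_S[i,i-1]$. The inverse of \eqref{eqn:qgr} is thus a fully faithful right adjoint of $\pi \colon \Db(A)_{\ge i} \to \Dqgr(A)$. The existence of this adjoint \cite[Proposition 3.6]{BS} is the step of the original proof that needs a hypothesis on $A^0$; here it comes out as a consequence.
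\end{remark}

\begin{remark}
\label{rem:model}
In \cite{BS}, the bounded derived category is first defined as the localization $\cC$ of the category of finitely generated dg-$A$-modules at the quasi-isomorphisms, and it is then identified with the category we call $\Db(A)$. The identification is standard and plays no role above; for completeness, here is a proof. Let $M \in \Db(A)$. Repeatedly killing the top cohomology, which is finitely generated over $H^0(A)$, gives a semi-free resolution $F_M \to M$ with finitely many basis elements of cohomological degree at least $p$, for each $p$. For a dg-module $N$, put $\sigma_p N \ce N/(N^{<p} + dN^{p-1})$. When $p \ll 0$, the module $\sigma_p F_M$ is finitely generated, is quasi-isomorphic to $M$, and is independent of $p$ up to canonical isomorphism in $\cC$. A morphism $M \to N$ in $\Db(A)$ is a homotopy class of maps $F_M \to F_N$. The functor $\sigma_p$ preserves homotopies, and homotopic maps agree in $\cC$ because the cylinder on a finitely generated module is finitely generated. Hence $M \mapsto \sigma_p F_M$, with $p \ll 0$, defines a functor $\Db(A) \to \cC$. The quasi-isomorphisms $M \to \sigma_p M \leftarrow \sigma_p F_M$, whose terms are all finitely generated when $M$ is, show that it is quasi-inverse to the canonical functor $\cC \to \Db(A)$.
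\end{remark}

\end{document}
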